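\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\Oc{{\cal O}_{\rm CFT}}
\def\Os{{\cal O}_{\rm SM}}
\def\ssm{s_{\rm SM}}
\def\Lsm{\Lambda_{\rm SM}}
\def\Gi{\Gamma_{\rm inv}}
\def\Bi{B_{\rm inv}}
\def\MeV{{\rm ~MeV}}
\def\GeV{{\rm ~GeV}}
\numberwithin{equation}{section}

\title{Conformal Freeze-In without Goldstone Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Conformal Freeze-In (COFI), a single coupling to the Standard Model both
generates a gap in a dark Conformal Field Theory (CFT) and populates it.
Existing scalar-portal models predict keV--MeV dark matter, which must be a
pseudo-Goldstone boson and has no laboratory signal. We show that the same
Lagrangians have a second regime, at reheating temperatures of about
$50$--$300$~MeV, in which these restrictions are lifted. Production is still
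governed by the CFT, but the dark sector stays cold and turns the energy it
receives into rest mass. The relic density equals the injected energy, which we
compute in closed form, times an efficiency near $1/2$ that depends only
logarithmically on the hadronic physics. A generic dark hadron is then a viable
candidate, with mass up to about $100$~MeV in the Higgs portal and $400$~MeV in
the hypercharge portal. In the Higgs portal, the largest allowed dimension of
the CFT operator rises from $5/2$ to about $3.2$, and dimensions near $3$ imply
invisible Higgs decays at the percent level.
\end{abstract}

\section{Introduction}

Dark matter (DM) may belong to a sector that is neutral under the Standard Model
(SM) gauge group and has strong dynamics of its own. Such a sector is usually
hard to calculate in. An exception occurs when it is a Conformal Field Theory
(CFT), since the inclusive rate for producing CFT states is fixed by the
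dimension of a single operator~\cite{Georgi}.

Hong, Kurup and Perelstein used this fact to construct the Conformal Freeze-In
(COFI) scenario~\cite{HKP1,HKP2}. A relevant CFT operator of dimension $d$ is
coupled feebly to a SM operator, the ``portal''. This coupling transfers energy
to the dark sector, as in ordinary freeze-in~\cite{Hall}. It also generates the
dark mass gap, so the observed relic density determines the DM mass. The survey
of scalar portals in Ref.~\cite{HKP2} found masses between a few keV and
$10$~MeV, and at most $1.2$~MeV in the Higgs portal. Later work added
tensor~\cite{CHW} and neutrino~\cite{HPY} portals and a five-dimensional
dual~\cite{LP}; see also Ref.~\cite{RT}. The neutrino portal accommodates heavier
DM, but it needs a separate deformation that makes the gap a free parameter.

The scalar-portal models have three limitations~\cite{HKP2,LP}. First, a generic
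hadron with an MeV mass scatters too strongly, unless the parameter $N$ counting
the CFT degrees of freedom is of order $10^4$. The DM is therefore taken to be a
pseudo-Nambu-Goldstone boson (PNGB), with an adjustable mass well below the gap.
Second, the Higgs portal has been found viable only for $d\lesssim5/2$, whereas
the quark bilinear of a gauge theory has $d$ close to $3$ in the upper part of
the conformal window. Third, the coupling is too weak for any laboratory search.

In this paper we remove these limitations without adding any field or
interaction. Ref.~\cite{HKP2} required the reheating temperature $T_R$ to exceed
the gap, and in the Higgs portal took it to be at or above the weak scale.
However, the CFT description of production only requires that the
\emph{invariant mass of the collisions} exceed the gap. At $T_R\sim100$~MeV this
invariant mass is $6$--$8$ times $T_R$. Little energy is transferred, so a much
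larger coupling, and hence a much larger gap, is compatible with the relic
density. The dark sector then never becomes a conformal plasma. It is a cold
hadron gas that acts as a calorimeter. We call this regime ``cold COFI'', and
compare it with the standard one in Table~\ref{tab:summary}.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & Refs.~\cite{HKP2,LP} & Cold COFI\\ \hline
DM particle & PNGB, with free mass ratio & generic hadron\\
DM mass, Higgs portal & $0.04$--$1.2$~MeV & $45$--$100$~MeV ($N=50$)\\
DM mass, hypercharge portal & $0.05$--$10$~MeV & $0.3$--$0.4$~GeV ($N=3$)\\
Largest $d$, Higgs portal & $\approx2.5$ & $\approx3.2$\\
Relic density vs.\ DM mass at fixed coupling & linear & logarithmic\\
Laboratory signal & none & $h\to$ invisible, for $d\approx3$\\ \hline
\end{tabular}
\caption{The two regimes of COFI. Both columns use dimensional analysis to relate
the hadron masses and couplings to the gap scale.}
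\label{tab:summary}
\end{table}

Two of our ingredients are known from models of elementary DM. A low reheating
temperature allows freeze-in at larger coupling~\cite{CCL}, and can lead to
invisible Higgs decays~\cite{BHKV,LMOP,FLO}. Number-changing reactions can
convert kinetic energy into DM particles~\cite{BC,Bernal,MTW}, or the
reverse~\cite{CMH}. The closest study combines the two effects numerically for a
$\mathbb{Z}_3$ scalar~\cite{BCDH}. In those models the mass, self-coupling and
portal coupling are independent. Here they are tied together by the CFT, which
leads to a finite mass window and a lower limit on the signal. Ref.~\cite{HKP2}
also noted that in the gauge portals the DM mass grows slowly as $T_R$ is
lowered, within the regime of a hot dark sector.

Section~\ref{sec:theory} sets out the model and our assumptions about its
hadrons. In Section~\ref{sec:cosmo} we obtain the relic density and apply the
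result to the Higgs and hypercharge portals. Constraints and signals are the
subject of Section~\ref{sec:pheno}, and Section~\ref{sec:out} contains our
conclusions. The derivations are collected in the appendix.

\section{Theoretical Framework}
\label{sec:theory}

\subsection{Conformal Dark Sector}

We use the model of Ref.~\cite{HKP2}. The CFT has a scalar operator $\Oc$ of
dimension $d$. A symmetry of the CFT forbids this operator in the Lagrangian, and
is broken only by the portal
\begin{equation}
{\cal L}_{\rm int}=\kappa\,\Os\,\Oc\,.
\end{equation}
We take $2\le d<4$, so that $\Oc^2$ is not relevant at large $N$. The portal
induces a deformation $c\,\Oc$, with~\cite{HKP2}
\begin{equation}
c=\frac{\kappa v^2}{2}\quad(\Os=H^\dagger H)\,,\qquad
c\simeq\frac{\kappa\Lsm^4}{16\pi^2}\quad(\Os=B^{\mu\nu}B_{\mu\nu})\,.
\label{c}
\end{equation}
Here $v=246$~GeV, and $\Lsm$ is the cutoff of SM loops. As in that paper, we set
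$\Lsm=2\pi v$ and keep only the tree-level term in the Higgs portal.

For a scalar operator ${\cal A}$, we define the spectral function at $s=p^2$ by
\begin{equation}
W_{\cal A}(s)=\sum_X|\langle X|{\cal A}(0)|0\rangle|^2\,(2\pi)^4\delta^4(p-p_X)\,.
\end{equation}
We write $W$ for the spectral function of $\Oc$. Well above the gap, conformal
invariance requires $W\propto s^{d-2}$~\cite{Georgi}. We define the gap scale $M$
through
\begin{equation}
c^2\,W(s)=\frac{N}{8\pi}\,M^{8-2d}\,s^{d-2}\,,
\label{Mdef}
\end{equation}
where $N$ counts the degrees of freedom in $\Oc$. This definition does not depend
on how $\Oc$ is normalized. It makes $M$ the physical mass both for $N$ free
complex scalars ($d=2$) and for $N/2$ free Dirac fermions ($d=3$).

\subsection{Hadronic Phase}
\label{sec:had}

We make two assumptions about the spectrum below the gap.
\begin{itemize}
\item The lightest hadron $\chi$ is kept stable by a symmetry, and the heavier
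hadrons decay into it. Ref.~\cite{HKP2} assumes the same.
\item The state $\chi$ is generic. Its mass is $m\simeq M$, and its couplings
have the size $g_\star\simeq4\pi/\sqrt N$ given by Naive Dimensional Analysis
(NDA). No shift symmetry suppresses either quantity.
\end{itemize}
A generic hadron has number-changing reactions. We parameterize the $3\to2$ rate
by $\langle\sigma v^2\rangle=\alpha/m^5$. For a real scalar with threshold
amplitude ${\cal M}$, phase space gives
$\langle\sigma v^2\rangle=\sqrt5\,|{\cal M}|^2/(2304\pi m^3)$. Taking
$|{\cal M}|\sim g_\star^3/m$ yields $\alpha\sim10^{-2}$ for $N=50$ and
$\alpha\sim50$ for $N=3$. We will let $\alpha$ range over six orders of
magnitude. If the stabilizing symmetry forbids $3\to2$, the leading reaction is
$4\leftrightarrow2$, and we treat that case as well.

\subsection{Portals at Low Energies}

Far below the weak scale the interaction becomes $\kappa\,J\,\Oc$, where $J$ is
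built from light SM fields. In the Higgs portal, the Higgs boson couples to light
matter through $-(h/v)\,{\cal S}$, with
${\cal S}=m_\mu\bar\mu\mu+m_e\bar ee+{\cal S}_{\rm had}$. Integrating it out
gives $J=-{\cal S}/m_h^2$. The muon and pion contributions to the spectral
function are
\begin{equation}
W_J^{\mu\mu}=\frac{m_\mu^2\,s\,\beta_\mu^3}{4\pi m_h^4}\,,\qquad
W_J^{\pi\pi}=\frac{\beta_\pi\,(2s+11m_\pi^2)^2}{432\pi\,m_h^4}\,,
\label{WH}
\end{equation}
where $\beta_i^2=1-4m_i^2/s$. The second expression follows from the
leading-order chiral matrix element
$\langle\pi^a\pi^b|{\cal S}|0\rangle=\delta^{ab}(2s+11m_\pi^2)/9$~\cite{DGL}.
Electrons are negligible because of their small mass.

In the hypercharge portal, $J=\cos^2\theta_w\,F^{\mu\nu}F_{\mu\nu}$. The squared
two-photon matrix element of $F^2$, summed over polarizations, is $8s^2$. Hence
\begin{equation}
W_J^{\gamma\gamma}=\frac{\cos^4\theta_w}{2\pi}\,s^2\,.
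\label{WB}
\end{equation}

\section{Cosmology and Relic Density}
\label{sec:cosmo}

\subsection{History of a Cold Dark Sector}
\label{sec:history}

We assume that reheating leaves the SM at temperature $T_R$ and the dark sector
in its vacuum. We also assume that the SM was never appreciably hotter than
$T_R$; Ref.~\cite{CCL2} gives reheating histories with this property. The values
of $T_R$ found below are far above the nucleosynthesis limit of about
$5$~MeV~\cite{deSalas}.

Let $\Gamma_E$ be the energy transferred to the dark sector per unit time and
volume, and let $\ssm$ be the SM entropy density. The total energy injected per
unit SM entropy is $Q=\int dt\,\Gamma_E/\ssm$. In Appendix~\ref{app:rate} we show
that
\begin{equation}
Q=\frac{\kappa^2\,\bar M}{8\pi^3\,T_R^3}\int ds\,\sqrt s\;
K_3\!\left(\frac{\sqrt s}{T_R}\right)W(s)\,W_J(s)\,,\qquad
\bar M=\frac{135\sqrt{10}}{2\pi^3}\,\frac{M_P}{g_*^{3/2}}\,.
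\label{Q}
\end{equation}
Here $K_n$ is a modified Bessel function, $M_P=2.435\times10^{18}$~GeV, and $g_*$
is the number of SM degrees of freedom near $T_R$.

We denote by $\langle s\rangle$ the mean of $s$ weighted by the integrand of
Eq.~\eqref{Q}. Production is conformal if $\langle s\rangle$ lies well above the
threshold $4M^2$. We will require
\begin{equation}
\langle s\rangle\ge16M^2\,.
\label{conf}
\end{equation}
At $s=16M^2$, mass effects reduce $W$ by $13\%$ in the free scalar example and by
$35\%$ in the free fermion example. They fall as $M^2/s$ at larger $s$.

Each collision produces CFT states that promptly hadronize. The resulting gas is
extremely dilute. For a typical point, $m=100$~MeV and $T_R=63$~MeV, the observed
abundance corresponds to a number density
\begin{equation}
n\simeq \frac{Q\,\ssm(T_R)}{m}\simeq1.4\times10^{-8}\,m^3\,.
\label{dilute}
\end{equation}
The dark sector therefore stays in the hadronic phase and has no phase
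transition. The modification of $W$ by the gas, and the flow of energy back to
the SM, are suppressed by this small density.

The gas is nevertheless strongly collisional. With the elastic cross-section of
Section~\ref{sec:SI} and $N=50$, the scattering rate is about $10^{11}$ times the
Hubble rate $H$. The gas thus has a temperature $T_D$, and we define $x=m/T_D$.
Its kinetic energy is spent on making new particles, until it reaches the
equilibrium density~\eqref{dilute} at $x\approx12$. At that point about nine
tenths of its energy is rest mass, however the hadronization proceeded. After
production ends, $3\to2$ reactions consume some of this mass, and they freeze out
at $x=x_f$.

Following the entropy through this history (Appendix~\ref{app:eff}) gives our
main result:
\begin{equation}
\boxed{\;\frac{\rho_{\rm DM}}{\ssm}=\epsilon\,Q\,,\qquad
\epsilon=\frac{\bar x}{x_f+5/2}\;}
\label{main}
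\end{equation}
where $\bar x$ is the average of $x$ weighted by the injected energy. Both
$\bar x$ and $x_f$ are logarithms of the hadronic parameters. At the point above,
$\epsilon$ varies only from $0.76$ to $0.47$ as $\alpha$ goes from $10^{-4}$ to
$10^2$. If only $4\leftrightarrow2$ reactions are available, we find
$0.6\lesssim\epsilon\le1$. We use $\epsilon=1/2$ below. The observed abundance,
$\Omega h^2=0.12$, corresponds to $\rho_{\rm DM}/\ssm=4.37\times10^{-10}$~GeV.

In the standard regime, the relic density is proportional to $m$ and to a power
of the thermal free energy of the CFT~\cite{HKP2}. Neither factor appears in
Eq.~\eqref{main}. Up to the logarithms in $\epsilon$, the only property of the
dark sector that enters is the two-point function of $\Oc$.

The mass scale can be anticipated. When $T_R$ and $M$ are comparable, and the
light SM masses are of the same order, Eq.~\eqref{Q} gives $Q\sim M_PM^8/v^8$ for
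any $d$. Therefore
\begin{equation}
M\sim v\left(\frac{\rho_{\rm DM}/\ssm}{M_P}\right)^{1/8}\sim100\MeV\,.
\end{equation}
This is also the scale at which a generic hadron first satisfies the
self-interaction bound.

\subsection{Higgs Portal: $\Os=H^\dagger H$}
\label{sec:higgs}

The dominant processes are $\mu^+\mu^-\to{\rm CFT}$ and $\pi\pi\to{\rm CFT}$.
Inserting Eqs.~\eqref{c}, \eqref{Mdef} and~\eqref{WH} into Eq.~\eqref{Q}, we
obtain
\begin{equation}
Q=K\,\frac{\bar M\,N\,m_\mu^2\,M^{8-2d}\,T_R^{2d-2}}{32\pi^5\,v^4m_h^4}\,I_d(z)\,,
\qquad
I_d(z)=\int_z^\infty dy\,y^{2d}\Big(1-\frac{z^2}{y^2}\Big)^{3/2}K_3(y)\,,
\label{QH}
\end{equation}
with $z=2m_\mu/T_R$. The factor $K\ge1$ is the ratio of the full result to the
muon contribution. The integral is elementary at half-integer $d$
(Appendix~\ref{app:int}). For example,
\begin{equation}
I_{5/2}(z)=\frac{3\pi}{2}\,(z^3+10z^2+35z+35)\,e^{-z}\,.
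\end{equation}
At $d=5/2$, leading-order chiral perturbation theory gives $K=2.5$ for
$T_R=50$~MeV and $K=2.8$ for $T_R=70$~MeV. Pion rescattering enhances the
hadronic part~\cite{DGL,Winkler}. We do not calculate this enhancement. We take
$K=4$, and allow $2\lesssim K\lesssim10$ for $T_R\lesssim100$~MeV.

With $g_*=15$, Eqs.~\eqref{main} and~\eqref{QH} become
\begin{equation}
\frac{\Omega h^2}{0.12}=\frac{\epsilon K}{2}\;
\frac{N\,M^{8-2d}\,T_R^{2d-2}\,I_d(z)}{6.0\times10^{-4}\GeV^6}\,.
\label{OmH}
\end{equation}
The right-hand side increases monotonically from zero with $T_R$, so each choice
of $(d,N,M)$ determines one reheating temperature. The uncertainty in
$\epsilon K$ shifts this temperature but does not affect its existence. Near the
solutions $Q\propto T_R^{\,p}$ with $p\approx3.5$--$6.5$, so a factor of $2.5$ in
$\epsilon K$ changes $T_R$ by at most about $30\%$.

\begin{table}[t]
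\centering
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$d$ & $M$ [MeV] & $T_R$ [MeV] & $\langle s\rangle^{1/2}$ [MeV] &
$\sigma_{\rm SI}/m$ [cm$^2$/g] & $\Bi$\\ \hline
$2$    & $100$ & $87$ & $500$ & $0.09$ & $1\times10^{-8}$\\
$2.5$  & $100$ & $63$ & $440$ & $0.09$ & $2\times10^{-5}$\\
$2.75$ & $100$ & $54$ & $430$ & $0.09$ & $6\times10^{-4}$\\
$3$    & $100$ & $49$ & $410$ & $0.09$ & $2\times10^{-2}$\\
$3$    & $50$  & $61$ & $480$ & $0.7$  & $5\times10^{-3}$\\
$3.2$  & $45$  & $55$ & $460$ & $0.95$ & $9\times10^{-2}$\\ \hline
\end{tabular}
\caption{Higgs-portal points with the observed relic density, for $N=50$, $m=M$
and $\epsilon K=2$. The mean $\langle s\rangle=T_R^2I_{d+1}/I_d$ refers to the
muon channel; pions raise it. The last two columns follow from
Eqs.~\eqref{SI} and~\eqref{Ginv}. All entries are evaluated from the formulas in
the text and in Appendix~\ref{app:int}.}
\label{tab:bench}
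\end{table}

Several solutions are listed in Table~\ref{tab:bench}. All of them satisfy
Eq.~\eqref{conf} and the constraints of Section~\ref{sec:pheno}. A larger $M$
needs a lower $T_R$ and so a lower $\langle s\rangle$. For $N=50$,
condition~\eqref{conf} is saturated near $M=100$~MeV, with little dependence on
$d$. The self-interaction bound derived below supplies a lower limit, and the
window is
\begin{equation}
0.6\GeV\times N^{-2/3}\;\lesssim\;m\;\lesssim\;100\MeV\,.
\label{windowH}
\end{equation}
It opens at $N\approx15$, and extends down to $45$~MeV at $N=50$. For $d<5/2$,
its lower part requires $T_R>100$~MeV, where our estimate of $K$ does not apply.
For $d\gtrsim3.1$, its upper part is removed by LHC data
(Section~\ref{sec:inv}).

\subsection{Hypercharge Portal: $\Os=B^{\mu\nu}B_{\mu\nu}$}
\label{sec:hyper}

Production now proceeds through $\gamma\gamma\to{\rm CFT}$, and the rate has no
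hadronic uncertainty at leading order. Using Eq.~\eqref{WB} and the
integral~\eqref{mellin}, we find
\begin{equation}
Q=\frac{2^{2d+3}\,\Gamma(d)\,\Gamma(d+3)}{\pi}\;
\frac{\bar M\,N\cos^4\theta_w\,M^{8-2d}\,T_R^{2d}}{\Lsm^8}\,,\qquad
\langle s\rangle=4d(d+3)\,T_R^2\,.
\label{QB}
\end{equation}
The largest gap is reached when Eq.~\eqref{conf} is saturated, at
$T_R=2M/\sqrt{d(d+3)}$. There
\begin{equation}
Q=\frac{4\cos^4\theta_w}{\pi}\,C_d\,\frac{\bar M\,N\,M^8}{\Lsm^8}\,,\qquad
C_d=2\left[\frac{16}{d(d+3)}\right]^d\Gamma(d)\,\Gamma(d+3)\,,
\end{equation}
with $C_d=123$, $203$ and $337$ for $d=2$, $5/2$ and $3$. For $g_*=40$ and
$\epsilon=1/2$, the observed abundance requires $NM^8=(0.57/C_d)\GeV^8$. At $N=3$
the three dimensions give $M=0.45$, $0.42$ and $0.39$~GeV, with $T_R=0.28$,
$0.23$ and $0.19$~GeV. The window for $2\le d\le3$ is thus
\begin{equation}
0.6\GeV\times N^{-2/3}\;\lesssim\;m\;\lesssim\;
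0.4\GeV\left(\frac3N\right)^{1/8}\frac{\Lsm}{1.5~{\rm TeV}}\,.
\label{windowB}
\end{equation}
It is already open at $N=3$, so no large parameter is needed. The eighth root
makes the upper limit insensitive to $\epsilon$, and to the variation of $g_*$
across the QCD crossover. At this limit $n/m^3\approx7\times10^{-9}$, so the gas
is as cold as in Eq.~\eqref{dilute}.

\section{Dark Matter Phenomenology and Constraints}
\label{sec:pheno}

\subsection{Self-Interaction Bound}
\label{sec:SI}

We use the NDA cross-section and the cluster limit adopted in
Ref.~\cite{HKP2}, namely $\sigma_{\rm SI}\simeq g_\star^4/(8\pi M^2)$ and
$\sigma_{\rm SI}/m\lesssim4500\GeV^{-3}\approx1$~cm$^2$/g~\cite{Markevitch}. For
a generic hadron,
\begin{equation}
\frac{\sigma_{\rm SI}}{m}\simeq\frac{32\pi^3}{N^2M^3}
\qquad\Longrightarrow\qquad M\gtrsim0.60\GeV\times N^{-2/3}\,.
\label{SI}
\end{equation}
This is the lower limit in Eqs.~\eqref{windowH} and~\eqref{windowB}. Since the
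windows are narrow at moderate $N$, the cross-section stays close to the bound.
In both examples of Table~\ref{tab:summary} it lies between about $0.1$ and
$1$~cm$^2$/g.

\subsection{Warm Dark Matter Bound}

At freeze-out the DM velocity is $\sqrt{3/x_f}\approx0.4$, and the SM temperature
is at least $0.2$~MeV for the parameters considered here. The velocity then
redshifts, and is at most a few times $10^{-3}$ at $T=1$~keV. A thermal relic of
mass $5$~keV, near the Lyman-$\alpha$ limit~\cite{Irsic}, has a velocity of about
$0.05$ at that time. The bound is easily met.

\subsection{Invisible Higgs Decays}
\label{sec:inv}

The Higgs portal contains the vertex $\kappa v\,h\,\Oc$. The resulting width is
\begin{equation}
\Gi=\frac{\kappa^2v^2\,W(m_h^2)}{2m_h}
=\frac{N\,m_h^3}{4\pi v^2}\left(\frac{M}{m_h}\right)^{8-2d}
=2.58\GeV\times N\left(\frac{M}{m_h}\right)^{8-2d}.
\label{Ginv}
\end{equation}
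We can use it to eliminate the dark-sector parameters from Eq.~\eqref{OmH}. With
a SM Higgs width of $4.1$~MeV, the relic density is related to the invisible
branching ratio $\Bi$ by
\begin{equation}
\frac{\Omega h^2}{0.12}=5.1\times10^{12}\;\epsilon K\;\frac{\Bi}{1-\Bi}
\left(\frac{T_R}{m_h}\right)^{2d-2}I_d(z)\,.
\label{OmB}
\end{equation}
Both sides are proportional to $\kappa^2$. This relation therefore does not use
the estimate~\eqref{c} of the deformation, or the assumption $m\simeq M$, except
through the logarithms in $\epsilon$.

Because the gap and the width come from the same coupling, the self-interaction
bound becomes a lower limit on the signal. Eqs.~\eqref{SI} and~\eqref{Ginv} give
\begin{equation}
\Gi\gtrsim2.58\GeV\times(4.8\times10^{-3})^{8-2d}\;N^{(4d-13)/3}\,.
\label{floor}
\end{equation}
The ATLAS limit $\Bi<0.107$~\cite{ATLAS} means $\Gi<0.49$~MeV. At $d=13/4$, the
right-hand side of Eq.~\eqref{floor} is $0.86$~MeV for every $N$, which is
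excluded. The point with $d=3.2$ in Table~\ref{tab:bench} is allowed. Hence
\begin{equation}
d\lesssim3.2\,,
\end{equation}
almost independently of $N$. At $d=3$, Eq.~\eqref{floor} reads
$\Bi\gtrsim1.5\%\times N^{-1/3}$. Proposed $e^+e^-$ Higgs factories would reach
$\Bi\approx0.2$--$0.3\%$~\cite{deBlas}, which covers this case for
$N\lesssim100$. The limit~\eqref{floor} inherits the order-one uncertainty of the
NDA estimate~\eqref{SI}.

\subsection{Stellar Cooling and Other Searches}

The threshold $2m$ is too high for any star except a supernova. In the Higgs
portal, emission of CFT states with $s<s_{\rm max}$ is equivalent to emission of
a set of Higgs-mixed scalars. Their total squared mixing angle is
\begin{equation}
\theta_{\rm eff}^2=\int_0^{s_{\rm max}}\frac{ds}{2\pi}\,
\frac{\kappa^2v^2\,W(s)}{m_h^4}
=\frac{\Gi}{\pi(d-1)\,m_h}\left(\frac{s_{\rm max}}{m_h^2}\right)^{d-1}.
\end{equation}
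Emission from a core at $30$~MeV is exponentially suppressed for
$\sqrt s\gtrsim300$~MeV. With this cutoff, every point in Table~\ref{tab:bench}
has $\theta_{\rm eff}\lesssim2\times10^{-9}$. The SN1987A cooling limit of
Ref.~\cite{DMZ} begins at $\theta=3.9\times10^{-7}$, and has since been
refined~\cite{HSS,JLMM}. Even a limit ten times stronger would exceed our
emission rate by more than two orders of magnitude. The same formula gives
$\theta_{\rm eff}^2<10^{-17}$ in kaon decays and $\theta_{\rm eff}^2<10^{-12}$ in
$B$ decays, which are unobservable.

In the hypercharge portal, photon annihilation dominates supernova
emission~\cite{HKP2}. Eq.~\eqref{QB} implies $\Gamma_E=2d\,QH\ssm$ at $T=T_R$,
and $\Gamma_E\propto T^{2d+5}$. At $T=30$~MeV this gives
$\Gamma_E\lesssim10^{-36}\GeV^5$, even if the threshold is ignored. The allowed
loss, $10^{19}$~erg\,g$^{-1}$s$^{-1}$ at a density of
$3\times10^{14}$~g\,cm$^{-3}$, is about $10^{-29}\GeV^5$.

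Scale invariance fixes the direct detection rate in the Higgs portal. All dark
masses are proportional to $v^{2/(4-d)}$, so Higgs exchange gives
\begin{equation}
\sigma_{\chi n}=\frac{\mu^2}{\pi}
\left[\frac{2f_n\,m\,m_n}{(4-d)\,v^2m_h^2}\right]^2 ,
\end{equation}
where $\mu$ is the reduced mass and $f_n\approx0.3$ is the Higgs--nucleon form
factor. For $d=3$ and $m=100$~MeV this is $4\times10^{-51}$~cm$^2$. Annihilation
into SM particles is suppressed by the same factor $1/(v^4m_h^4)$ and is equally
negligible.

\subsection{Naturalness and Gauge Theory Realizations}

Normalize $\Oc$ so that $c=M^{4-d}$, and write the Higgs-portal coupling as
$\kappa=\Lambda^{2-d}$. For $M=100$~MeV we find $\Lambda\approx300$~TeV at $d=3$
and $\Lambda\approx10^{12}$~GeV at $d=5/2$. The scale is sub-Planckian for
$d\gtrsim2.35$, so no small dimensionless coefficient is needed in that range.
For smaller $d$, the suppression can come from the Banks-Zaks completion of
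Ref.~\cite{HKP2}.

The new range $5/2<d\lesssim3.2$ includes the quark bilinears of gauge theories
in the upper part of the conformal window. In those theories chiral symmetry
forbids the bare deformation. For example, Ref.~\cite{Cheng} finds a mass
anomalous dimension of $0.32(3)$ for $SU(3)$ with twelve flavors, which
corresponds to $d\approx2.7$. Whether a particular gauge theory satisfies the
assumptions of Section~\ref{sec:had} is a non-perturbative question that we have
not addressed.

\section{Conclusions}
\label{sec:out}

We have shown that Conformal Freeze-In is not limited to keV--MeV
pseudo-Goldstone dark matter. At low reheating temperature, the CFT still fixes
the production rate, while the dark sector remains cold and stores about half of
the injected energy as mass. This leads to the relic density~\eqref{main}, which
is nearly independent of hadronic details. The dark matter can be a generic
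hadron, with mass up to about $100$~MeV in the Higgs portal and $400$~MeV in the
hypercharge portal. The Higgs portal remains viable up to $d\approx3.2$, and near
$d=3$ it can be tested in Higgs decays.

The price is that the reheating temperature becomes a fitted parameter, of order
$100$~MeV, and that the baryon asymmetry must be compatible with it. The edges of
the mass windows rest on dimensional analysis, as they do in the standard regime.
A lattice calculation of the spectrum and scattering length in a mass-deformed
conformal gauge theory would sharpen them.

\appendix
\section{Details of the Relic Density Calculation}

\subsection{Energy Transfer Rate}
\label{app:rate}

To leading order in $\kappa$, the rate per unit volume for a SM transition
$i\to f$ that creates the dark state $X$ is
\begin{equation}
\kappa^2\,|\langle f|J|i\rangle|^2\,|\langle X|\Oc|0\rangle|^2\,
(2\pi)^4\delta^4(p_i-p_f-p_X)\,.
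\end{equation}
At fixed $p=p_X$, the sum over $X$ gives $W(p^2)$. In a dilute bath, the leading
SM transitions are those in which particles of total momentum $p$ annihilate.
Their Boltzmann factors multiply to $e^{-p^0/T}$, and by CPT the sum over their
phase space is $W_J(p^2)$. Therefore
\begin{equation}
\Gamma_E=\kappa^2\int\frac{d^4p}{(2\pi)^4}\;p^0\,e^{-p^0/T}\,W(p^2)\,W_J(p^2)\,.
\end{equation}
We have neglected electromagnetic corrections and quantum statistics. The latter
is an effect of order $10\%$, since the annihilating particles have energies of
$3$--$4\,T$ or more. Now use
\begin{equation}
\int\frac{d^4p}{(2\pi)^4}=\int\frac{ds}{2\pi}\int\frac{d^3p}{(2\pi)^3\,2p^0}\,,
\qquad
\int\frac{d^3p}{(2\pi)^3}\,e^{-p^0/T}=\frac{s\,T}{2\pi^2}\,K_2(\sqrt s/T)\,,
\end{equation}
to obtain
\begin{equation}
\Gamma_E=\frac{\kappa^2\,T}{8\pi^3}\int ds\;s\,K_2(\sqrt s/T)\,W(s)\,W_J(s)\,.
\label{GE}
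\end{equation}

Production is concentrated near $T_R$, so we treat $g_*$ as constant. With
$H=\pi\sqrt{g_*/90}\;T^2/M_P$ and $\ssm=2\pi^2g_*T^3/45$, we have
$dt/\ssm=-\bar M\,dT/T^6$. The identity $(y^3K_3)'=-y^3K_2$ gives
\begin{equation}
\int_0^{T_R}\frac{dT}{T^5}\,K_2(\sqrt s/T)
=\frac{1}{s^2}\int_{\sqrt s/T_R}^\infty dy\,y^3K_2(y)
=\frac{K_3(\sqrt s/T_R)}{\sqrt s\;T_R^3}\,.
\end{equation}
Combining this with Eq.~\eqref{GE} yields Eq.~\eqref{Q}.

\subsection{Thermal Integrals}
\label{app:int}

We need two standard integrals~\cite{GR}:
\begin{align}
\int_0^\infty dy\,y^{2d+2}K_3(y)&=2^{2d+1}\,\Gamma(d)\,\Gamma(d+3)\,,
\label{mellin}\\
L_\nu(z)\equiv\int_z^\infty\frac{dy}{y^2}\,(y^2-z^2)^\nu K_3(y)
&=2^\nu\,\Gamma(\nu+1)\,z^{\nu-2}K_{\nu-2}(z)\,.
\end{align}
The first gives Eq.~\eqref{QB}. The second is elementary for half-integer $\nu$.
In units of $(\pi/2)e^{-z}$,
\begin{gather}
L_{1/2}=\frac{z+1}{z^3}\,,\qquad L_{3/2}=\frac3z\,,\qquad L_{5/2}=15\,,\qquad
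L_{7/2}=105(z+1)\,,\nonumber\\
L_{9/2}=945(z^2+3z+3)\,,\qquad L_{11/2}=10395(z^3+6z^2+15z+15)\,.
\end{gather}

Set $u=y^2-z^2$. The integrand of $I_d$ is $y^{-2}u^{3/2}(u+z^2)^{d-1/2}K_3(y)$.
For half-integer $d$ we expand the bracket and find
$I_d=(3\pi/2)\,e^{-z}P_d(z)$, where
\begin{align}
P_{3/2}&=z+5\,,\nonumber\\
P_{5/2}&=z^3+10z^2+35z+35\,,\nonumber\\
P_{7/2}&=z^5+15z^4+105z^3+420z^2+945z+945\,,\nonumber\\
P_{9/2}&=z^7+20z^6+210z^5+1470z^4+7245z^3+24570z^2+51975z+51975\,.
\end{align}
For other $d$, Table~\ref{tab:bench} uses linear interpolation of $\ln I_d$.
Since $I_d$ is a moment of a positive weight, $\ln I_d$ is convex in $d$ and the
interpolation is an upper bound. The second differences of $\ln P_d$ indicate an
error below $10\%$ for $z>2$.

The pion channel is treated in the same way. Let $w=2m_\pi/T_R$ and $u=y^2-w^2$.
Eq.~\eqref{WH} gives
\begin{equation}
K-1=\frac{T_R^2}{108\,m_\mu^2\,I_d(z)}\int_w^\infty\frac{dy}{y^2}\;
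u^{1/2}\,(u+w^2)^{d-1/2}\Big(2u+\frac{19}{4}w^2\Big)^2K_3(y)\,.
\end{equation}
For $d=5/2$ the integral equals
\begin{equation}
4L_{9/2}+27w^2L_{7/2}+\frac{1033}{16}w^4L_{5/2}+\frac{513}{8}w^6L_{3/2}
+\frac{361}{16}w^8L_{1/2}\,,
\end{equation}
with all functions evaluated at $w$. At $T_R=50$~MeV and $m_\pi=138$~MeV it is
$2.13\times10^4$, while $I_{5/2}=30.1$. Hence $K=2.5$. At $T_R=70$~MeV the two
numbers are $2.61\times10^4$ and $59.7$, and $K=2.8$.

\subsection{Conversion Efficiency}
\label{app:eff}

The dark gas is non-relativistic, with pressure $P_D=nT_D$ and energy density
$\rho_D=n(m+3T_D/2)$. We work in the comoving volume $V=1/\ssm$, and write $Y=nV$
for the yield and $Q(t)$ for the energy injected up to time $t$. Energy
conservation reads
\begin{equation}
d(\rho_DV)=dQ-P_D\,dV\,.
\label{first}
\end{equation}
Since $P_D\ge0$, the final mass $mY$ cannot exceed $Q$. Thus $\epsilon\le1$
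whatever reactions take place.

\paragraph{Chemical equilibrium.}
Suppose that $3\leftrightarrow2$ reactions are fast. The chemical potential then
vanishes, and for $g$ internal states
\begin{equation}
n=n_{\rm eq}(x)=g\,m^3\,(2\pi x)^{-3/2}\,e^{-x}\,.
\label{neq}
\end{equation}
By Eq.~\eqref{first}, the dark entropy in $V$ obeys $T_D\,dS_D=dQ$. When
production has ended,
\begin{equation}
S_D=\frac1m\int x\,dQ\equiv\frac{\bar x\,Q}{m}\,.
\end{equation}
This entropy is conserved until the reactions freeze out, and $Y$ is constant
afterwards. At freeze-out, $S_D=(\rho_D+P_D)V/T_D=Y(x_f+5/2)$. Equating the two
expressions for $S_D$ gives Eq.~\eqref{main}.

To evaluate $\bar x$, note that $n\simeq Q(t)\,\ssm(t)/m$ during production. Let
$x_R$ solve Eq.~\eqref{neq} at the reference density $Q\,\ssm(T_R)/m$. Weighted
by $dQ$, the mean of $\ln[Q(t)/Q]$ is $-1$. If $Q\propto T_R^{\,p}$, the mean of
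$\ln[\ssm(t)/\ssm(T_R)]$ is $-3/p$. Eq.~\eqref{neq} gives
$dx/d\ln n=-1/(1+3/2x)$, and so
\begin{equation}
\bar x\simeq x_R+\frac{1+3/p}{1+3/(2x_R)}\approx x_R+1.4\,.
\end{equation}

To evaluate $x_f$, we linearize the rate equation
\begin{equation}
\dot n+3Hn=-\langle\sigma v^2\rangle\,n^2\,(n-n_{\rm eq})
\end{equation}
about equilibrium at fixed energy. A fluctuation $\delta n$ changes the
temperature by $\delta\ln T_D=-\frac23(x+\frac32)\,\delta\ln n$. It therefore
changes the equilibrium density by
$\delta\ln n_{\rm eq}=-\frac23(x+\frac32)^2\,\delta\ln n$. For large $x$, the
fluctuation relaxes at the rate
\begin{equation}
\Gamma_{\rm ch}\simeq\frac23\,x^2\,n^2\,\frac{\alpha}{m^5}\,.
\end{equation}
Freeze-out occurs at $\Gamma_{\rm ch}\simeq H$, with $n=Y\ssm$ fixed by the
observed abundance. Order-one factors in this condition enter $x_f$ only through
a logarithm.

Take $g=1$, $m=100$~MeV and $T_R=63$~MeV. Eq.~\eqref{dilute} gives $x_R=11.7$ and
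$\bar x=13$. During production $\Gamma_{\rm ch}/H\approx10^6\,\alpha$, so
equilibrium holds for $\alpha\gtrsim10^{-4}$. With $g_*=10.75$, the SM
temperature at freeze-out satisfies
$T_f^4=1.6\times10^{-8}\GeV^4/(x_f^2\,\alpha)$. Solving this together with
Eq.~\eqref{neq} gives
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\alpha$ & $10^{-4}$ & $10^{-2}$ & $1$ & $10^2$\\ \hline
$T_f$ [MeV] & $29$ & $8.4$ & $2.4$ & $0.7$\\
$x_f$ & $14.6$ & $18.0$ & $21.5$ & $25.0$\\
$\epsilon$ & $0.76$ & $0.63$ & $0.54$ & $0.47$\\ \hline
\end{tabular}
\end{center}
The same steps give $\epsilon\approx0.5$ for $m=50$~MeV, $T_R=61$~MeV and
$\alpha=10^{-2}$. For the hypercharge point $m=0.4$~GeV, $T_R=0.23$~GeV, they
give $\epsilon\approx0.5$--$0.6$ when $1\le\alpha\le10^2$.

\paragraph{No chemical equilibrium.}
If only $2\leftrightarrow4$ reactions are allowed, write
$\langle\sigma v^3\rangle=\alpha_4/m^8$. NDA gives $\alpha_4\sim10^{-2}$ for
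$N=50$. At the density~\eqref{dilute}, $4\to2$ is then slower than the expansion,
so $Y$ never decreases. The $2\to4$ rate per particle is
$\alpha_4\,n\,n_{\rm eq}^2/m^8$, and it exceeds $H$ as long as
$x\lesssim x_0\approx5$. During production it therefore keeps $x\gtrsim x_0$.

In terms of the kinetic energy $E=\frac32YT_D$ and the scale factor $a$,
Eq.~\eqref{first} becomes
\begin{equation}
dE=dQ-m\,dY-2E\,d\ln a\,.
\end{equation}
Integrating over all time gives $Q=mY_\infty+2\int E\,d\ln a$. Suppose that
production lasts for $\Delta$ e-folds. During this time
$E\le3mY_\infty/(2x_0)$. Afterwards $dE\le-2E\,d\ln a$, so the remaining part of
$2\int E\,d\ln a$ is at most the value of $E$ when production ends. Hence
\begin{equation}
\frac1\epsilon\le1+\frac{3\Delta+3/2}{x_0}\,.
\end{equation}
By Eq.~\eqref{QH}, about $99\%$ of the energy is injected within $\Delta=0.7$.
This gives $\epsilon\gtrsim0.6$.

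\end{document}
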